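\documentclass[final]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Quantum rotatability and two-by-two matrices]{Quantum rotatability and two-by-two matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curran proved that an infinite self-adjoint sequence in a W$^*$-probability space is invariant under quantum orthogonal transformations exactly when it is an operator-valued free centered semicircular family with common variance. We give a short proof, which uses neither the Haar state and its Weingarten formula nor the free de Finetti theorem. The invariance is tested on a plane rotation and on an explicit orthogonal matrix with entries in $M_2(\C)$. Together with the mean ergodic theorem, the two resulting identities give the recursion for semicircular moments.

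The same argument proves Curran's characterization of operator-valued free circular families by quantum unitary invariance.
\end{abstract}

\maketitle

\section{Introduction}

Symmetry of a joint distribution can force independence. By a theorem of Freedman \cite{freedman}, an infinite sequence of real random variables whose law is unchanged by rotations is a mixture of i.i.d.\ centered Gaussian sequences. For noncommuting variables, rotations force only a Wick formula with unspecified weights on pair partitions (Lehner \cite[Theorem 2.4]{lehner}). K\"ostler and Speicher \cite{ks} found that a definite kind of independence reappears when groups are replaced by quantum groups: invariance under quantum permutations characterizes sequences which are free and identically distributed with amalgamation. Curran then obtained the corresponding form of Freedman's theorem, for the quantum orthogonal group $A_o(n)$ of Wang \cite{wang}.

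\begin{thm}[{\cite[Theorem 1.1]{curran}}]\label{main}
For self-adjoint elements $x_1,x_2,\dotsc$ of a W$^*$-probability space $(M,\varphi)$, the following conditions are equivalent.
\begin{enumerate}
\item The sequence $(x_i)_{i\in\N}$ is quantum rotatable.
\item With respect to some $\varphi$-preserving conditional expectation $E$ of $W^*(x_i:i\in\N)$ onto a unital W$^*$-subalgebra $B$, the sequence is a $B$-valued free centered semicircular family with common variance.
\end{enumerate}
\end{thm}

We know of two earlier routes to this result. The proof in \cite{curran}, extended to easy quantum groups by Banica, Curran and Speicher \cite{bcs}, lifts the coactions of $A_o(n)$ to the von Neumann algebra and integrates them against the Haar state. It then applies the Weingarten formula and its asymptotics \cite{bc}, and concludes by reversed martingale convergence. The second route, taken by Liu \cite{liu,liu2}, first obtains freeness from the free de Finetti theorem, and then uses the extra symmetry to eliminate the cumulants of order other than two.

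The proof given here needs none of these tools. Let $E$ be the average over the shift $x_i\mapsto x_{i+1}$. Let $w,w',w''$ be words in the variables, and let $m$ exceed every index in use. We prove two identities:
\begin{align}
\varphi(x_iw)&=\sum_{w=w'x_iw''}\varphi(x_mw'x_mw''),\label{rot}\\
\varphi(x_mw'x_mw'')&=\varphi(x_mE[w']x_mw'').\label{switch}
\end{align}
The first is the derivative of a rotation in the $(i,m)$-plane. The second comes from a quantum rotation which turns $x_m$ into an off-diagonal $2\times2$ matrix, and each earlier variable into a diagonal matrix holding that variable and a shifted copy. In the product, what lies between the two letters $x_m$ is shifted, while the rest is not. Substituting \eqref{switch} into \eqref{rot} and averaging over $m$ gives the recursion for semicircular moments. Freeness and semicircularity are thus obtained at the same time. Beyond the basic theory of von Neumann algebras, the only analytic input is von Neumann's mean ergodic theorem.

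Small changes give the unitary version as well.

\begin{thm}[{\cite[Theorem 1.3]{curran}}]\label{unitary}
For elements $x_1,x_2,\dotsc$ of a W$^*$-probability space $(M,\varphi)$, the following conditions are equivalent.
\begin{enumerate}
\item The sequence $(x_i)_{i\in\N}$ is quantum unitarily invariant.
\item With respect to some $\varphi$-preserving conditional expectation $E$ of $W^*(x_i:i\in\N)$ onto a unital W$^*$-subalgebra $B$, the sequence is a $B$-valued free centered circular family with common variance.
\end{enumerate}
\end{thm}

Several of our ingredients are borrowed. The use of the shift to construct $E$, the extension of the invariance to coefficients in its range, and the idea of testing on explicit noncommutative matrices all appear in \cite{ks}. The construction of conditional expectations by ergodic averages is that of Kov\'acs and Sz\H{u}cs \cite{kovacs}. Identity \eqref{rot} is a form of Gaussian integration by parts and follows from Lehner's theorem; deriving such identities from infinitesimal rotations is familiar from Stein's method, see \cite{meckes}. The semicircular recursion is standard \cite{speicher,shl}, and our proof of (ii) $\Rightarrow$ (i) is a rearrangement of the one in \cite{curran}. What we have not found elsewhere is the derivation of \eqref{switch} and its combination with \eqref{rot}. We do not address the approximation theorems for finite sequences in \cite{curran,bcs}.

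Section 2 fixes notation and records the semicircular recursion. Section 3 shows that semicircular families are quantum rotatable. The converse, which completes Theorem \ref{main}, is proved in Section 4, and Theorem \ref{unitary} is proved in Section 5.

\section{Preliminaries and Notations}

\noindent\textbf{Notations.} A \textit{W$^*$-probability space} $(M,\varphi)$ is a von Neumann algebra with a faithful normal state, which need not be a trace. A conditional expectation onto a unital $*$-subalgebra $B$ is in particular a unital $B$-bimodule map.

Given variables $(x_i)$ and such a subalgebra $B$, a \textit{$B$-word} of length $k\geq0$ is an expression
\begin{equation*}
w=b_0x_{j_1}b_1\dotsm x_{j_k}b_k,\qquad b_0,\dotsc,b_k\in B.
\end{equation*}
We use the same symbol for the expression and for its value. A sum over $w=w'x_iw''$ has one term for each position $r$ with $j_r=i$, and $w',w''$ are the $B$-words to the left and to the right of that position.

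\medskip
\noindent\textbf{Operator-valued semicircular families.} Let $E$ be a conditional expectation onto $B$, and let $\eta:B\to B$ be linear.

\begin{defn}\label{semidef}
Self-adjoint variables $(x_i)$ form a \textit{$B$-valued free centered semicircular family with common variance $\eta$} if every $B$-word $w$ satisfies
\begin{equation}\label{wick}
E[w]=\sum_\pi\eta_\pi(w).
\end{equation}
Here $\pi$ runs over the non-crossing pairings of the positions of $w$ in which paired positions carry the same index. The element $\eta_\pi(w)\in B$ is computed by repeatedly choosing two adjacent positions paired by $\pi$, and replacing the corresponding subword $x_jbx_j$ by $\eta(b)$.
\end{defn}

\begin{rmk}
Equation \eqref{wick} is Speicher's moment-cumulant formula \cite{speicher} for the cumulants $\kappa^{(2)}_E[x_ib\otimes x_j]=\delta_{ij}\eta(b)$ and $\kappa_E^{(k)}=0$ for $k\neq2$. Since that formula determines the cumulants, Definition \ref{semidef} agrees with the definition in \cite{curran}. As there, freeness with amalgamation is expressed by the vanishing of mixed cumulants.
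\end{rmk}

\begin{lem}\label{recursion}
Equation \eqref{wick} holds for all $B$-words if and only if, for every $i$ and every $B$-word $w$,
\begin{equation}\label{rec}
E[x_iw]=\sum_{w=w'x_iw''}\eta(E[w'])\,E[w''].
\end{equation}
\end{lem}

\begin{proof}
Call the right side of \eqref{wick} $F(w)$. A non-crossing pairing of $x_iw$ consists of a partner for the first letter, a non-crossing pairing of the letters between the two, and a non-crossing pairing of the letters after them. Hence $F$ satisfies \eqref{rec}. Also $F(b)=b$ and $F(bw)=bF(w)$, and the same two rules hold for $E$. By induction on the length, only one function on $B$-words obeys these two rules and \eqref{rec}.
\end{proof}

\noindent\textbf{Quantum rotations.} Let $A$ be a unital C$^*$-algebra. A matrix $u\in M_n(A)$ is \textit{orthogonal} if its entries are self-adjoint and $u^tu=uu^t=1$. For a $B$-word $w$ in $x_1,\dotsc,x_n$, let $w^u$ be the element of the algebraic tensor product $M\otimes A$ obtained by the substitution
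\begin{equation*}
x_j\mapsto x_j^u=\sum_{i=1}^nx_i\otimes u_{ij},\qquad b\mapsto b\otimes1.
\end{equation*}

\begin{defn}
A finite or infinite sequence $(x_i)$ of self-adjoint variables is \textit{quantum rotatable} if
\begin{equation}\label{inv}
(\varphi\otimes\id)(w^u)=\varphi(w)1_A
\end{equation}
for every initial segment $x_1,\dotsc,x_n$, every monomial $w$ in these variables, and every orthogonal $u\in M_n(A)$ over any $A$.
\end{defn}

Since $A_o(n)$ is the universal C$^*$-algebra generated by the entries of an orthogonal matrix, this is the same as invariance under the coactions of $A_o(n)$ used in \cite{curran}.

\section{Finite quantum rotatable sequences}

We begin with the easier implication. Its proof is algebraic and involves only finitely many variables.

\begin{prop}\label{easy}
If $x_1,\dotsc,x_n$ is a $B$-valued free centered semicircular family with common variance, with respect to a $\varphi$-preserving conditional expectation $E$, then it is quantum rotatable.
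\end{prop}

\begin{proof}
Let $u\in M_n(A)$ be orthogonal and write $\widetilde E=E\otimes\id$. We show by induction on the length that $\widetilde E[w^u]=E[w]\otimes1$ for all $B$-words $w$. Applying $\varphi\otimes\id$ then gives \eqref{inv}.

Length zero is clear, and by the bimodule property it remains to treat a word $x_jw$. Expand $(x_jw)^u$ and apply \eqref{rec} to each term. This gives
\begin{equation*}
\widetilde E[(x_jw)^u]=\sum_{l=1}^n\;\sum_{w=w'x_lw''}\;\sum_{i=1}^n
(1\otimes u_{ij})\,(\eta\otimes\id)\bigl(\widetilde E[(w')^u]\bigr)\,(1\otimes u_{il})\,\widetilde E[(w'')^u].
\end{equation*}
By the induction hypothesis, the summand is $\eta(E[w'])E[w'']\otimes u_{ij}u_{il}$. Since $\sum_iu_{ij}u_{il}=\delta_{jl}1$, the total is $E[x_jw]\otimes1$ by \eqref{rec}.
\end{proof}

\section{Infinite quantum rotatable sequences}

In this section $(x_i)_{i\in\N}$ is a quantum rotatable sequence in $(M,\varphi)$, and $M_\infty=W^*(x_i:i\in\N)$. Taking permutation matrices in \eqref{inv} shows that $(x_1,x_2,\dotsc)$ and $(x_2,x_3,\dotsc)$ have the same joint distribution. The following standard proposition uses only this fact.

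\begin{prop}\label{shift}
There is a normal $\varphi$-preserving unital $*$-endomorphism $\alpha$ of $M_\infty$ with $\alpha(x_i)=x_{i+1}$. Its fixed point algebra $B$ is contained in $W^*(x_j:j>n)$ for every $n$, and the $\sigma$-weak limit
\begin{equation}\label{ergodic}
E[a]=\lim_{N\to\infty}\frac1N\sum_{r=1}^N\alpha^r(a),\qquad a\in M_\infty,
\end{equation}
exists and defines a $\varphi$-preserving conditional expectation onto $B$.
\end{prop}

\begin{proof}
Let $M_\infty$ act on its GNS space, with cyclic and separating vector $\Omega$, and put $M_1=W^*(x_j:j>1)$. The rule $Vp(x_1,x_2,\dotsc)\Omega=p(x_2,x_3,\dotsc)\Omega$, for polynomials $p$, defines an isometry with range $\overline{M_1\Omega}$, and $Vx_i=x_{i+1}V$. As $M_1$ acts faithfully and normally on this range, conjugation by $V$ gives a normal $\varphi$-preserving isomorphism $\alpha:M_\infty\to M_1$ with $\alpha(x_i)=x_{i+1}$ and $Va\Omega=\alpha(a)\Omega$. Moreover $B=\alpha^n(B)\subset\alpha^n(M_\infty)=W^*(x_j:j>n)$.

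By the mean ergodic theorem, $\frac1N\sum_{r=1}^NV^r$ converges strongly to the projection $P$ onto the vectors fixed by $V$. The averages in \eqref{ergodic} are bounded, and each of their $\sigma$-weak cluster points $c$ satisfies $c\Omega=Pa\Omega$. Since $\Omega$ is separating, $c$ is unique, so the limit exists. It lies in $B$ because $\alpha(c)\Omega=VPa\Omega=c\Omega$. The averaging maps are unital, positive, $\varphi$-preserving $B$-bimodule maps, and hence so is $E$.
\end{proof}

From now on $\alpha$, $B$ and $E$ have this meaning.

\begin{lem}\label{coeff}
Equation \eqref{inv} holds for all $B$-words $w$ in $x_1,\dotsc,x_n$.
\end{lem}

\begin{proof}
Suppose first that the coefficients $b_0,\dotsc,b_k$ are monomials in the variables $x_j$ with $j>n$. Then the assertion is \eqref{inv} for the orthogonal matrix $u\oplus1$, with a large enough identity block. Both sides are linear and $\sigma$-weakly continuous in each $b_l$ separately. So we may replace the coefficients, one at a time, by arbitrary elements of $W^*(x_j:j>n)$, and this algebra contains $B$.
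\end{proof}

We now prove the two identities from the introduction.

\begin{lem}\label{rotlem}
Let $w$ be a $B$-word in $x_1,\dotsc,x_{m-1}$ and let $i<m$. Then
\begin{equation*}
\varphi(x_iw)=\sum_{w=w'x_iw''}\varphi(x_mw'x_mw'').
\end{equation*}
\end{lem}

\begin{proof}
By Lemma \ref{coeff}, the number $\varphi(x_mw)$ is unchanged by the rotation
\begin{equation*}
x_m\mapsto\cos\theta\,x_m+\sin\theta\,x_i,\qquad x_i\mapsto\cos\theta\,x_i-\sin\theta\,x_m,
\end{equation*}
which fixes the other variables. Differentiate at $\theta=0$. The initial letter $x_m$ contributes $\varphi(x_iw)$, and each occurrence of $x_i$ in $w$ contributes $-\varphi(x_mw'x_mw'')$.
\end{proof}

\begin{lem}\label{switchlem}
Let $w',w''$ be $B$-words in $x_1,\dotsc,x_{m-1}$. Then
\begin{equation*}
\varphi(x_mw'x_mw'')=\varphi(x_mE[w']x_mw'').
\end{equation*}
\end{lem}

\begin{proof}
Fix $r\geq m$. Let $\sigma$ be the permutation of $\{1,\dotsc,m+r\}$ which exchanges $j$ with $j+r$ for each $j<m$ and fixes all other points, including $m$. Define a matrix $u$ of size $m+r$ over $M_2(\C)$ by
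\begin{equation*}
u_{mm}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
u_{ij}=\begin{pmatrix}\delta_{ij}&0\\0&\delta_{i\sigma(j)}\end{pmatrix}\quad\text{for }(i,j)\neq(m,m).
\end{equation*}
The only nonzero entry in row or column $m$ is the self-adjoint unitary $u_{mm}$. On the remaining indices, $u$ is the direct sum of two permutation matrices. So $u$ is orthogonal.

In $M\otimes M_2(\C)=M_2(M)$ we have
\begin{equation*}
x_m^u=\begin{pmatrix}0&x_m\\x_m&0\end{pmatrix},\qquad
w^u=\begin{pmatrix}w&0\\0&\alpha^r(w)\end{pmatrix}
\end{equation*}
for every $B$-word $w$ in $x_1,\dotsc,x_{m-1}$. Indeed, the second formula holds for $w=x_j$ and for $w\in B$, and it is multiplicative. Therefore
\begin{equation*}
(x_mw'x_mw'')^u=\begin{pmatrix}x_m\alpha^r(w')x_mw''&0\\0&x_mw'x_m\alpha^r(w'')\end{pmatrix}.
\end{equation*}
The upper left entry of \eqref{inv}, which applies by Lemma \ref{coeff}, now reads
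\begin{equation*}
\varphi(x_mw'x_mw'')=\varphi(x_m\alpha^r(w')x_mw'').
\end{equation*}
This holds for all $r\geq m$. Average over $r$ and use \eqref{ergodic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{easy} gives (ii) $\Rightarrow$ (i). Assume (i), and put $\eta(b)=E[x_1bx_1]$ for $b\in B$. Fix an index $i$ and a $B$-word $w$. For all large $m$, Lemmas \ref{rotlem} and \ref{switchlem} give
\begin{equation*}
\varphi(x_iw)=\sum_{w=w'x_iw''}\varphi(x_mE[w']x_mw'')
=\sum_{w=w'x_iw''}\varphi\bigl(\alpha^{m-1}(x_1E[w']x_1)\,w''\bigr).
\end{equation*}
Averaging over $m$, we obtain from \eqref{ergodic} that
\begin{equation*}
\varphi(x_iw)=\sum_{w=w'x_iw''}\varphi\bigl(\eta(E[w'])\,w''\bigr).
\end{equation*}
Apply this with $wb$ in place of $w$, where $b\in B$. Since $\varphi=\varphi\circ E$, the element
\begin{equation*}
c=E[x_iw]-\sum_{w=w'x_iw''}\eta(E[w'])\,E[w'']
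\end{equation*}
of $B$ satisfies $\varphi(cb)=0$. Taking $b=c^*$ gives $c=0$, because $\varphi$ is faithful. Thus \eqref{rec} holds, and (ii) follows from Lemma \ref{recursion}.
\end{proof}

\begin{rmk}
Every orthogonal matrix used in this section has entries in $\C$ or in $M_2(\C)$. So for an infinite sequence in a W$^*$-probability space, \eqref{inv} with $A=M_2(\C)$ already implies \eqref{inv} for all $A$.
\end{rmk}

\section{Quantum unitary invariance}

We now drop self-adjointness and allow the letters $x_j^d$, $d\in\{1,*\}$, in words. Write $\bar d$ for the element of $\{1,*\}$ other than $d$.

\begin{defn}
A sequence $(x_i)_{i\in\N}$ is \textit{quantum unitarily invariant} if \eqref{inv} holds for all $n$, all monomials in $x_1,x_1^*,\dotsc,x_n,x_n^*$, and all $u\in M_n(A)$ such that both $u$ and $\bar u=(u_{ij}^*)$ are unitary. Here $(x_j^*)^u=(x_j^u)^*$.
\end{defn}

The conditions on $u$ are the defining relations of Wang's quantum unitary group $A_u(n)$ \cite{wang}.

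\begin{rmk}
A \textit{$B$-valued free centered circular family with common variance} is defined as in Definition \ref{semidef}, with two changes. A letter $x_j^d$ may be paired only with a letter $x_j^{\bar d}$, and the subword $x_j^dbx_j^{\bar d}$ is replaced by $\eta_d(b)$, for given linear maps $\eta_1,\eta_*:B\to B$. This is again the moment form of the definition in \cite{curran}. The proof of Lemma \ref{recursion} shows that it is equivalent to the recursion
\begin{equation}\label{crec}
E[x_i^dw]=\sum_{w=w'x_i^{\bar d}w''}\eta_d(E[w'])\,E[w''].
\end{equation}
\end{rmk}

\begin{proof}[Proof of Theorem \ref{unitary}]
Assume (ii), and repeat the induction of Proposition \ref{easy} for the word $x_j^dw$, using \eqref{crec}. The sum over $i$ becomes $\sum_iu_{ij}^du_{il}^{\bar d}$. This equals $\delta_{jl}1$, since $u^*u=1$ (for $d=*$) and $\bar u^*\bar u=1$ (for $d=1$). Hence (i) holds.

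Assume (i). Proposition \ref{shift} and Lemma \ref{coeff} hold with the same proofs, reading $*$-polynomials for polynomials. Let $w$ be a $B$-word, and let $m$ exceed $i$ and all indices in $w$. For $z\in\C$ with $|z|=1$, the number $\varphi(x_m^dw)$ is unchanged by the unitary substitution
\begin{equation*}
x_m\mapsto\cos\theta\,x_m+z\sin\theta\,x_i,\qquad x_i\mapsto\cos\theta\,x_i-\bar z\sin\theta\,x_m.
\end{equation*}
With the convention $z^*=\bar z$, differentiation at $\theta=0$ gives
\begin{equation*}
z^d\varphi(x_i^dw)=z^d\sum_{w=w'x_i^{\bar d}w''}\varphi(x_m^dw'x_m^{\bar d}w'')
+z^{\bar d}\sum_{w=w'x_i^dw''}\varphi(x_m^dw'x_m^dw'').
\end{equation*}
The functions $z$ and $\bar z$ are linearly independent on the circle, so $\varphi(x_i^dw)$ equals the first sum. The matrix of Lemma \ref{switchlem} is unitary and satisfies $\bar u=u$, and the computation made there allows us to replace $w'$ by $E[w']$. Thus
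\begin{equation*}
\varphi(x_i^dw)=\sum_{w=w'x_i^{\bar d}w''}\varphi\bigl(\alpha^{m-1}(x_1^dE[w']x_1^{\bar d})\,w''\bigr).
\end{equation*}
Average over $m$, replace $w$ by $wb$, and use faithfulness as in the proof of Theorem \ref{main}. This gives \eqref{crec} with $\eta_d(b)=E[x_1^dbx_1^{\bar d}]$, which proves (ii).
\end{proof}

\end{document}
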